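\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\mathbf{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{On the distribution of Sudler products and Birkhoff sums at prime times}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} irrational rotation, local limit theorem, deterministic random walk,

cylinder flow, exponential sums over primes

\textbf{Mathematics Subject Classification (2020):} 11K60, 11L20, 37A40, 37A44, 37A50}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove local limit theorems along the primes for Birkhoff sums of the irrational rotation. They apply to the Sudler product $\prod_{n=1}^p |2\sin(\pi n\alpha)|$ at every badly approximable $\alpha$ and at Euler's number, and to deterministic random walks in $\ZZ^r$ driven by a badly approximable rotation. We deduce a prime number theorem for an infinite measure: the associated cylinder flows satisfy the ratio ergodic theorem along the primes for continuous functions of compact support. We also show that every large odd integer is a sum of three primes at which the deterministic random walk is at a prescribed odd site.
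\end{abstract}

\section{Introduction}

Let $\alpha$ be irrational and $\TT=\mathbb{R}/\ZZ$. For a function $f$ on $\TT$ of mean zero and an integer $x\ge1$, put
\[ S_n(f,y)=\sum_{j=1}^n f(y+j\alpha),\quad A_x(f,y)=\frac1x\sum_{n=1}^x S_n(f,y),\quad \sigma_x(f)^2=\sum_{m=1}^x\frac{|\widehat f(m)|^2}{2\sin^2(\pi m\alpha)} . \]
For $f(y)=\log|2\sin(\pi y)|$, the sum $S_n(f,0)$ is the logarithm of the Sudler product
\[ P_n(\alpha)=\prod_{j=1}^n|2\sin(\pi j\alpha)| . \]
For a step function it measures the discrepancy of the orbit.

Beck \cite{BE} discovered that such sums can be asymptotically normal when the time $n$ is random. He treated the sawtooth function and intervals with rational endpoints at quadratic irrationals. Bromberg and Ulcigrai \cite{BU} reached badly approximable $\alpha$ for intervals of suitable length. Borda \cite{BO} found the mean and the variance for the Sudler product and for functions of bounded variation. He proved central limit theorems for $\alpha=[0;a,a,\ldots]$, and conjectured them for much more general $\alpha$. Local results are known for the interval $[0,1/2)$, see Avila, Dolgopyat, Duryev and Sarig \cite{ADDS} for quadratic $\alpha$, and Dolgopyat and Sarig \cite{DS} for badly approximable $\alpha$.

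In this paper we show that the Gaussian law persists, in its local form, when $n$ is restricted to the primes. Throughout, $p$ denotes a prime.

\begin{thm}\label{sudler} Let $\alpha$ be badly approximable, and let $\sigma_x^2=\sum_{m=1}^x (8m^2\sin^2(\pi m\alpha))^{-1}$. For fixed $\ell>0$ we have, uniformly in $u\in\mathbb{R}$ as $x\to\infty$,
\[ \frac{1}{\pi(x)}\Big|\Big\{p\le x \,:\, u\le \log P_p(\alpha)-\frac12\log x\le u+\ell\Big\}\Big| =\frac{\ell}{\sqrt{2\pi}\,\sigma_x}e^{-u^2/(2\sigma_x^2)}+o\Big(\frac1{\sigma_x}\Big). \]
\end{thm}
\noindent Here $\sigma_x^2\asymp\log x$. Summing over windows gives the central limit theorem for $\log P_p(\alpha)$.

Next, let $\varphi:\TT\to\ZZ^r$ be a step function whose mean $\bar\varphi$ lies in $\mathbb{Q}^r$. We call $\varphi$ \emph{admissible} if its jumps generate the group $\ZZ^r$, and its points of discontinuity $\beta_i$ satisfy
\begin{equation}\label{sep}
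\inf_{n\ne0}|n|\cdot\|n\alpha+\beta_i-\beta_j\|>0\qquad\text{for all }i,j,
\end{equation}
where $\|\cdot\|$ is the distance to $\ZZ$. This is the condition of \cite{BU}. It holds whenever $\alpha$ is badly approximable and the $\beta_i$ are rational. Taking integer parts coordinatewise, let
\[ D_n(y)=\sum_{j=1}^n\varphi(y+j\alpha)-\lfloor n\bar\varphi\rfloor\in\ZZ^r,\qquad A_x(y)=A_x(\varphi-\bar\varphi,y). \]
Define a symmetric matrix $\Sigma_x$ by $\langle\Sigma_x\mathbf v,\mathbf v\rangle=\sigma_x(\langle\mathbf v,\varphi-\bar\varphi\rangle)^2$. We will see that its eigenvalues are $\asymp\log x$. Let $\mathfrak g_x$ be the centered Gaussian density with covariance matrix $\Sigma_x$.

\begin{thm}\label{step} Let $\alpha$ be badly approximable and $\varphi$ admissible. Uniformly in $y\in\TT$ and $k\in\ZZ^r$,
\[ \frac1{\pi(x)}\big|\{p\le x \,:\, D_p(y)=k\}\big|=\mathfrak g_x\big(k-A_x(y)\big)+O\big((\log x)^{-r/2-1/60}\big). \]
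\end{thm}
\noindent For example, the deterministic random walk $W_n=\sum_{j=1}^n\operatorname{sgn}\cos(2\pi j\alpha)$ visits every odd site $k$ at infinitely many prime times. More precisely,
\begin{equation}\label{walk}
\big|\{p\le x \,:\, W_p=k\}\big|\sim\pi(x)\bigg(\sum_{\substack{1\le m\le x\\ m\text{ odd}}}\frac1{\pi m^2\sin^2(\pi m\alpha)}\bigg)^{-1/2}\asymp\frac{x}{(\log x)^{3/2}} .
\end{equation}

If $\bar\varphi=0$, the walk is the second coordinate of the cylinder flow
\[ \mathcal T(y,k)=(y+\alpha,k+\varphi(y+\alpha)), \]
which preserves the infinite Haar measure on $\TT\times\ZZ^r$. For an infinite measure the right substitute for Birkhoff's theorem is the ratio ergodic theorem of Hopf. We prove that it holds along the primes.

\begin{thm}\label{hopf} Let $\alpha$ be badly approximable, and let $\varphi$ be admissible with $\bar\varphi=0$. For a.e.\ $z\in\TT\times\ZZ^r$ and all continuous, compactly supported $F_1,F_2$ with $\int F_2\ne0$,
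\[ \frac{\sum_{p\le x}F_1(\mathcal T^pz)}{\sum_{p\le x}F_2(\mathcal T^pz)}\to\frac{\int F_1}{\int F_2} \qquad\text{and}\qquad \sum_{p\le x}F_2(\mathcal T^pz)\sim\frac1{\log x}\sum_{n\le x}F_2(\mathcal T^nz). \]
\end{thm}

The central limit theorem alone needs no assumption on the singularities.

\begin{thm}\label{bv} Let $\alpha$ be badly approximable, let $f$ be real, of bounded variation and of mean zero, and let $\eta>0$. If $x\to\infty$ through integers with $\sigma_x(f)\ge(\log x)^\eta$, then for every $y\in\TT$ and $u\in\mathbb{R}$,
\[ \frac1{\pi(x)}\bigg|\bigg\{p\le x \,:\, \frac{S_p(f,y)-A_x(f,y)}{\sigma_x(f)}\le u\bigg\}\bigg|\to\int_{-\infty}^u\frac{e^{-v^2/2}}{\sqrt{2\pi}}\dd v . \]
\end{thm}
\noindent Our proofs of Theorems \ref{sudler}, \ref{step} and \ref{bv} also work for the average over all $n\le x$. In that setting Theorem \ref{bv} extends \cite[Theorem 6]{BO}, which needs $\alpha=[0;a,a,\ldots]$ and gives convergence only when the standard deviation grows faster than $(\log x)^{1/3}$.

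Prime number theorems have been proved for several systems with a finite invariant measure, including certain three-interval exchanges \cite{BOU} and analytic skew products \cite{KLR}. We know of no earlier result like Theorem \ref{hopf}. The closest work concerns digits of primes. Building on Mauduit and Rivat \cite{MR}, Drmota, Mauduit and Rivat \cite{DMR} proved a local limit theorem for the sum of digits in an integer base. The memoir of Drmota, M\"ullner and Spiegelhofer \cite{DMS} does the same for the Zeckendorf expansion, which is tied to the golden rotation.

We follow the plan of \cite{DMR,DMS}. The characteristic function is evaluated near the origin by moments, as in Bassily and K\'atai \cite{BK}, and bounded elsewhere through Vaughan's identity. The use of van der Corput's inequality together with a Gowers norm comes from \cite{SP,DMS}, and the Fourier expansions come from \cite{BE,BO}. The difference is that we use no digits and no self-similarity. The large sieve handles type II sums almost up to $x^{1/2}$. A bound for the largest Fourier coefficient of $w\mapsto e^{2\pi itS_n(f,w)}$ takes type I sums slightly beyond $x^{1/2}$, and the two ranges just meet. We save an arbitrary power of $\log x$, which suffices here, but not a power of $x$ as in \cite{DMS}.

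Section \ref{further} contains further results. The two estimates for the characteristic function are proved in Sections \ref{central} and \ref{minor}. We apply them to Sudler products in Section \ref{sudlersection}, and to the other Birkhoff sums in Section \ref{birkhoffsection}.

\section{Further results}\label{further}

\subsection{Euler's number}

Write $\alpha=[a_0;a_1,a_2,\ldots]$. Consider the condition that for some $d\ge0$,
\begin{equation}\label{regular}
a_k\ll k^d\qquad\text{and}\qquad a_1^2+\cdots+a_k^2\gg k^{2d+1}.
\end{equation}
It holds with $d=0$ for badly approximable numbers, and with $d=1$ for Euler's number $e$.

\begin{thm}\label{euler} Theorem \ref{sudler} holds for every $\alpha$ satisfying \eqref{regular}.
\end{thm}
\noindent For $\alpha=e$ we have $\sigma_x^2\sim\frac{\pi^2}{540}(\log x/\log\log x)^3$ by \cite[Section 3.4]{BO}. The version for all integers $n\le x$, which we prove at the same time, therefore contains the central limit theorem conjectured in \cite[Section 2.1]{BO}.

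\subsection{Almost every irrational}

At a.e.\ $\alpha$ the Sudler product obeys no central limit theorem \cite{BO}. Its leading digits at prime times still follow Benford's law.

\begin{thm}\label{benford} Assume that $a_k\ll k^d$ for some $d$, as is true for a.e.\ $\alpha$. For every $b>1$, the sequence $\log_bP_p(\alpha)$ is uniformly distributed modulo $1$.
\end{thm}

\subsection{Sums of three primes}

\begin{thm}\label{three} Let $\alpha$ be badly approximable and $\varphi$ admissible, and let $x$ be a large odd integer. Among the representations $x=p_1+p_2+p_3$, the proportion with $D_{p_j}(y)=k_j$ for $j=1,2,3$ is
\[ \prod_{j=1}^3\mathfrak g_x\big(k_j-A_x(y)\big)+O\big((\log x)^{-3r/2-1/60}\big), \]
uniformly in $y$ and $k_1,k_2,k_3$. In particular, given an odd $k$, every large odd integer is a sum of three primes $p$ with $W_p=k$.
\end{thm}

\section{The characteristic function near the origin}\label{central}

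\subsection{Fourier expansion}

From now on $a_k\ll k^d$, $x$ is large, $\LL=\log x$ and $\e(u)=e^{2\pi iu}$. Let $q_k$ be the convergent denominators, and define $K$ by $q_K\le x<q_{K+1}$. Then $q_{k+2}\ge2q_k$, $K\ll\LL\ll K\log K$, and
\begin{equation}\label{dioph}
\|m\alpha\|\gg\frac1{|m|\LL^d}\qquad(0<|m|\le x^3).
\end{equation}
The points $m\alpha$, $0\le m<q_{k+1}$, are $1/(2q_{k+1})$-separated modulo $1$. Hence for any $W\ge1$,
\begin{equation}\label{level}
\sum_{q_k\le m<q_{k+1}}\frac1{m^2\|m\alpha\|^2}\ll a_{k+1}^2,\qquad \sum_{\substack{q_k\le m<q_{k+1}\\ m\|m\alpha\|\le W}}\frac1{m\|m\alpha\|}\ll a_{k+1}\log(2Wa_{k+1}).
\end{equation}
We will use the large sieve \cite[Theorem 7.7]{IK}: if the points $\theta_i\in\TT$ are $\delta$-separated and $\Phi$ is a trigonometric polynomial of degree at most $H$, then
\begin{equation}\label{sieve}
\sum_i|\Phi(\theta_i)|^2\le(2H+1+\delta^{-1})\|\Phi\|_2^2 .
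\end{equation}

In this section $f$ is real and of mean zero. Either it has total variation $O(1)$, or $f=\log|2\sin(\pi\,\cdot)|$ and $y=0$. Put $H=\lceil x\LL^{2d+2}\rceil$ and
\[ c_m(f)=\widehat f(m)\frac{\e(m\alpha)}{\e(m\alpha)-1},\qquad G_f(w)=\sum_{0<|m|<H}\lambda_mc_m(f)\e(mw). \]
Here $\lambda_m=1-|m|/H$ in the first case, and $\lambda_m=1$ in the second. Note that $|c_m(f)|\ll1/(|m|\|m\alpha\|)$ and $\sigma_x(f)^2=\sum_{0<|m|\le x}|c_m(f)|^2$. The truncated Fourier expansions of \cite[Sections 3.1 and 4.1]{BO} give
\begin{equation}\label{expansion}
S_n(f,y)=G_f(y+n\alpha)-G_f(y)+O(1)\qquad(1\le n\le x).
\end{equation}
If $f$ is even, then $c_m(f)+c_{-m}(f)=\widehat f(m)$, so that
\begin{equation}\label{even}
G_f(0)=\sum_{0<m<H}\lambda_m\widehat f(m).
\end{equation}

\subsection{Equidistribution of the sample points}

We write $\EE$ for the expectation over a random vector $(n_1,\ldots,n_s)$, chosen uniformly in one of three ways:
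\begin{enumerate}
\item[(I)] $s=1$, and $n_1\le x$ is a positive integer;
\item[(P)] $s=1$, and $n_1\le x$ is a prime;
\item[(T)] $s=3$, $x$ is odd, and $n_1,n_2,n_3$ are primes with sum $x$.
\end{enumerate}
By Vinogradov's theorem there are $\gg x^2\LL^{-3}$ triples in (T). In every case, therefore, $n_j$ takes any given value with probability $\ll\LL^3/x$.

Let $w_j=y+n_j\alpha$ and $\mathbf w=(w_1,\ldots,w_s)$. Let $\mu$ be the uniform probability measure on $\TT$ if $s=1$, and on the coset $w_1+w_2+w_3=3y+x\alpha$ of $\TT^3$ if $s=3$. The coordinates are uniform and pairwise independent under $\mu$.

\begin{lem}\label{transfer} If $\LL^{d+1}\le Z\le x^{1/10}$ and $\mathbf m\in\ZZ^s$ satisfies $\max_j|m_j|\le x/Z^5$, then
\[ \EE\,\e(\mathbf m\cdot\mathbf w)=\int\e(\mathbf m\cdot\mathbf w)\dd\mu+O\big(\LL^7Z^{-1/2}\big). \]
\end{lem}

\begin{proof} Case (I) follows by summing a geometric series and using \eqref{dioph}.

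Call $\theta$ major if $\|q\theta\|\le Z/x$ for some $1\le q\le Z$, and let $\Pi(\theta)=\sum_{p\le x}\e(p\theta)$. If $\theta$ is not major, then Dirichlet's theorem gives a reduced fraction $a/q$ with $Z<q\le x/Z$ and $|\theta-a/q|\le q^{-2}$. Vinogradov's estimate \cite[Chapter 25]{DA} then yields $\Pi(\theta)\ll x\LL^4Z^{-1/2}$.

Let $0<|m|\le2x/Z^5$. If $\theta$ and $\theta+m\alpha$ were both major, we would have $\|qq'm\alpha\|\le2Z^2/x$ with some $q,q'\le Z$, contrary to \eqref{dioph}. As $0$ is major, $m\alpha$ is not, and case (P) follows.

In case (T) there is nothing to prove if $m_1=m_2=m_3$. Otherwise the integral vanishes, and the sum over all triples is at most $\int_0^1\prod_j|\Pi(\theta+m_j\alpha)|\dd\theta$ in modulus. For each $\theta$ at least one of the three arguments is not major. Estimating the other two factors by the Cauchy--Schwarz inequality and Parseval's identity gives the bound $O(x^2\LL^4Z^{-1/2})$.
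\end{proof}

\subsection{Approximation by independent variables}

\begin{prop}\label{centralprop} Fix $0<\eta\le1/2$ and $h\in\ZZ$, and let $T=K^{\eta/25}$. Let $f_1,\ldots,f_s$ be as above, and assume that $\sigma=(\sum_j\sigma_x(f_j)^2)^{1/2}\ge K^{d+\eta}$. Then
\begin{equation}\label{centre}
A_x(f_j,y)=-G_{f_j}(y)+O(\sigma/T^3),
\end{equation}
and uniformly in $|t|\le T/\sigma$, in each of the cases {\rm (I), (P), (T)},
\[ \EE\,\e\Big(hw_1+t\sum_{j=1}^s\big(S_{n_j}(f_j,y)-A_x(f_j,y)\big)\Big)=\mathbf 1_{h=0}\,e^{-2\pi^2\sigma^2t^2}+O(T^{-2}). \]
\end{prop}

\begin{proof} Put $g=\lceil T^4\rceil$, $\nu=2\lceil T^3\rceil$, $W=\LL^{3d+7}$ and $G(\mathbf w)=\sum_jG_{f_j}(w_j)$. We say that $m$ has level $k$ if $q_k\le|m|<q_{k+1}$. All frequencies of $G$ have level at most $K+O(\log K)$. By \eqref{level}, the sum of $1/(m\|m\alpha\|)$ over $0<m<H$ is $O(\LL^{d+2})$.

Frequencies of level less than $K-g$ are $O(2^{-g/2}x)$. Lemma \ref{transfer} with $Z=2^{g/20}$ thus shows the following. Consider a product of at most $\nu$ pieces of $G$ made of such frequencies, possibly multiplied by $\e(hw_1)$. Its expectation and its $\mu$-integral differ by
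\begin{equation}\label{moments}
O\big(\LL^{O(\nu)}2^{-g/40}\big)=O(e^{-T^3}).
\end{equation}

We now remove three groups of frequencies from $G$, one after the other.

\emph{(i) Those with $|m|\|m\alpha\|>W$.} Their coefficients have square sum $O(\LL^{d+2}/W)$. By \eqref{sieve} and \eqref{dioph}, this piece of $G$ has second moment $\ll\LL^3x^{-1}H\LL^{d+2}/W\ll1$.

\emph{(ii) Those of level $k<g$ or $k\ge K-g$.} By \eqref{level}, their coefficients have absolute sum $O(gK^d\log K)$. This is at most $\sigma/T^{10}$, since $\sigma\ge K^dT^{25}$.

\emph{(iii) Those whose level $k$ satisfies $\lfloor k/g\rfloor\equiv a\pmod{\lceil T^6\rceil}$.} We choose $a$ so that their coefficients have square sum at most $\sigma^2/T^6$. By \eqref{moments}, this piece has second moment $O(\sigma^2/T^6)$.

Let $G^*$ be what remains. Then $\EE|G-G^*|\ll\sigma/T^3$ and $\int(G^*)^2\dd\mu=\sigma^2(1+O(T^{-6}))$, the latter integral being at most $\sigma^2$. The same splitting can be applied to a single $G_{f_j}$ in case (I). It shows that $G_{f_j}(y+n\alpha)$ has average $O(\sigma/T^3)$ over $n\le x$, and \eqref{expansion} gives \eqref{centre}. It now suffices to evaluate $\EE\,\e(hw_1+tG^*)$.

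The levels occurring in $G^*$ fall into intervals of length $O(T^{10})$, separated by gaps of length $g$. Write $G^*=\sum_bG^{(b)}$ accordingly, and let $k_b\ge g$ be the first level of the $b$th interval. As in (ii), $|G^{(b)}|\le\sigma/T^{10}$. Let $X_b$ be independent variables, each distributed as $G^{(b)}$ is under $\mu$, and let $X=\sum_bX_b$. We claim that
\begin{equation}\label{indep}
\int\e(hw_1)(G^*)^l\dd\mu=\mathbf 1_{h=0}\,\EE X^l\qquad(0\le l\le\nu).
\end{equation}
Indeed, a signed sum $z$ of at most $\nu$ frequencies from the $b$th interval satisfies $\|z\alpha\|\le\nu W/q_{k_b}$. By \eqref{dioph}, either $z=0$ or $|z|\gg q_{k_b}/(\nu W\LL^d)$. On the other hand, $h$ and any $\nu$ frequencies from earlier intervals add up to $O(\nu2^{-g/2}q_{k_b})$, which is much smaller. So if $h$ and a signed sum of at most $\nu$ frequencies add up to zero, then the contribution of each interval vanishes, and $h=0$.

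Now expand the left-hand side of \eqref{indep} into characters $\e(\mathbf m\cdot\mathbf w)$. Such a character has nonzero integral if and only if $m_1=0$ (for $s=1$), or $m_1-m_2=m_1-m_3=0$ (for $s=3$). In that case it is constant on the support of $\mu$. By the previous paragraph this happens exactly when $h=0$ and the factor coming from each interval is constant. The integrals therefore factorize, which proves \eqref{indep}.

Let $\lambda=4\pi T/\sigma$. As $|\lambda X_b|\le1$ and $\EE X_b=0$, we have $\EE e^{\pm\lambda X_b}\le1+\lambda^2\EE X_b^2$. Hence $\EE\cosh(\lambda X)\le e^{16\pi^2T^2}$, and
\[ \frac{\EE(2\pi tX)^\nu}{\nu!}\le2^{-\nu}e^{16\pi^2T^2}\ll e^{-T}. \]
By \eqref{moments} and \eqref{indep}, the same bound holds with $G^*$ in place of $X$. Taylor's formula with remainder of order $\nu$ now gives
\[ \EE\,\e(hw_1+tG^*)=\mathbf 1_{h=0}\,\EE\,\e(tX)+O(e^{-T}). \]
Finally, $|tX_b|\le T^{-9}$, so
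\[ \EE\,\e(tX)=\prod_b\exp\big(-2\pi^2t^2\,\EE X_b^2\,(1+O(T^{-9}))\big)=e^{-2\pi^2\sigma^2t^2}+O(T^{-4}). \qedhere \]
\end{proof}

\section{Exponential sums over primes}\label{minor}

Fix $0<\varepsilon<1/2$ and $t_0\ge1$. We consider a function $\psi$ of one of the following kinds.
\begin{enumerate}
\item[(a)] $\psi=t\log|2\sin(\pi\,\cdot)|$ and $y=0$, where \eqref{regular} holds and $K^{\varepsilon-d-1/2}\le|t|\le t_0$.
\item[(b)] $\psi=t\log|2\sin(\pi\,\cdot)|$ and $y=0$, where $t$ is fixed with $0<|t|\le t_0$.
\item[(c)] $\psi=\langle t,\varphi-\bar\varphi\rangle$ and $y$ is arbitrary, where $\alpha$ is badly approximable, $\varphi$ is admissible, $t\in[-1/2,1/2]^r$ and $|t|\ge K^{\varepsilon-1/2}$.
\end{enumerate}
Put
\[ F_n(w)=\e(S_n(\psi,w)),\qquad\omega(n)=\max_{h\in\ZZ}|\widehat{F_n}(h)| . \]
We have the cocycle identity $F_{n+l}(w)=F_n(w)F_l(w+n\alpha)$.

\begin{prop}\label{minorprop} For every $A>0$ we have, uniformly in $\theta$, $y$ and $t$,
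\[ \sum_{p\le x}\e(p\theta)F_p(y)\ll_Ax\LL^{-A}\qquad\text{and}\qquad\sum_{n\le x}\e(n\theta)F_n(y)\ll_Ax\LL^{-A}. \]
\end{prop}

\subsection{The largest Fourier coefficient}

The singularities of $\psi$ prevent $F_n$ from being close to a character.

\begin{lem}\label{local} In case {\rm (c)}, $1-\omega(n)^2\gg|t|^2$ for all $n\ge1$. In cases {\rm (a)} and {\rm (b)}, $1-\omega(bq_k)^2\gg(tb)^2$ whenever $k\ge1$, $1\le b\le1+a_{k+1}/20$ and $|t|b\le t_0$.
\end{lem}

\begin{proof} For a shift $v$, put $\Theta(w)=S_n(\psi,w+v)-S_n(\psi,w)$. Since $\sum_h|\widehat{F_n}(h)|^2=1$,
\[ \bigg|\int_\TT\e(\Theta(w))\dd w\bigg|=\bigg|\sum_h|\widehat{F_n}(h)|^2\e(hv)\bigg|\ge2\omega(n)^2-1 . \]
It is thus enough to find disjoint intervals of total length $\gg1$ such that the average of $\e(\Theta)$ over each of them has modulus at most $1-c|t|^2$, respectively $1-c(tb)^2$.

In case (c) the points $\beta_i-j\alpha$, $1\le j\le n$, are $c_0/n$-separated by \eqref{sep}. Take $v=c_0/(4n)$, and let $\gamma_i$ be the jump of $\varphi$ at $\beta_i$. With $\zeta=\beta_i-j\alpha$ we have
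\begin{equation}\label{jump}
\Theta=\langle t,\gamma_i\rangle\ \text{ on }(\zeta-v,\zeta),\qquad\Theta=0\ \text{ on }(\zeta,\zeta+v).
\end{equation}
The average of $\e(\Theta)$ over $(\zeta-v,\zeta+v)$ has modulus $|\cos(\pi\langle t,\gamma_i\rangle)|$. As the jumps generate $\ZZ^r$, some $i$ satisfies $\|\langle t,\gamma_i\rangle\|\gg|t|$. The $n$ intervals belonging to this $i$ are as required.

In the other cases let $q=q_k$, $n=bq$ and $v=1/(20q)$. The points $\zeta_j=-j\alpha$, $1\le j\le q$, are $1/(2q)$-separated. The singularities of $S_n(\psi,\cdot)$ form $q$ clusters of $b$ points, the $j$th lying within $(b-1)\|q\alpha\|\le v$ of $\zeta_j$. The second derivative of $\log|2\sin(\pi w)|$ is $-\pi^2/\sin^2(\pi w)$, which has constant sign. Hence $-t^{-1}S_n(\psi,\cdot)''\asymp b/v^2$ on $[\zeta_j+2v,\zeta_j+4v]$. It follows that $\Theta$ is monotone on $[\zeta_j+2v,\zeta_j+3v]$, with $|\Theta'|\asymp|t|b/v$.

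Take a subinterval $I_j$ of length $c_1v$, with $c_1=c_1(t_0)$ so small that $\Theta$ varies by at most $1/2$ on $I_j$. The squared modulus of the average of $\e(\Theta)$ over $I_j$ is the average of $\cos(2\pi(\Theta(w)-\Theta(w')))$ over $I_j^2$. This is at most $1-c(tb)^2$.
\end{proof}

The next lemma multiplies these small gains together.

\begin{lem}\label{average} For every $A>0$ and $x^{1/3}\le X\le x$ we have $\sum_{L\le X}\omega(L)^4\ll_AX\LL^{-A}$.
\end{lem}

\begin{proof} For $\mathbf z=(w,z_1,z_2)\in\TT^3$ let
\[ \Psi_n(\mathbf z)=F_n(w)\overline{F_n(w+z_1)}\,\overline{F_n(w+z_2)}F_n(w+z_1+z_2). \]
Then $\int\Psi_n=\sum_h|\widehat{F_n}(h)|^4$, so $\omega(n)^4\le\int\Psi_n\le\omega(n)^2$. Moreover, $\Psi_n$ satisfies the cocycle identity in the variable $w$. Since $\|F_1(\cdot+v)-F_1\|_1\ll|v|\log(1/|v|)$ for small $v$, we have
\begin{equation}\label{shift}
\|F_n(\cdot+v)-F_n\|_1\ll n\delta\LL\qquad(\|v\|\le\delta,\ 1/x\le\delta\le1).
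\end{equation}
The same holds for $\Psi_n$ under shifts of all three variables.

Let $\kappa=2\lceil(\log\LL)^2\rceil$, and let $K'$ be the largest index with $q_{K'+1}\le x^{1/4}$. Then $K/\log K\ll K'\le K$. Consider indices $1\le k_1<\cdots<k_J\le K'$ with gaps at least $\kappa$, and times $n_j=b_jq_{k_j}$ with $1\le b_j\le a_{k_j+1}$. Then $n_j\le q_{k_j+1}$ and $\|n_j\alpha\|\le1/q_{k_j}$.

For $\epsilon\in\{0,1\}^J$ put $n(\epsilon)=\sum_j\epsilon_jn_j\ll x^{1/4}$. We shift $L$ by $n(\epsilon)$, average over $\epsilon$, and use the cocycle identity. This gives
\begin{equation}\label{cube}
\sum_{L\le X}\omega(L)^4\le\sum_{L\le X}2^{-J}\sum_\epsilon\int\Psi_{L+n(\epsilon)}+O(x^{1/4})\le X\int\Big|2^{-J}\sum_\epsilon\Psi_{n(\epsilon)}\Big|+O(x^{1/4}).
\end{equation}
Now $\Psi_{n(\epsilon)}$ is the product of those $\Psi_{n_j}$ with $\epsilon_j=1$, evaluated with $w$ shifted by $\sum_{i>j}\epsilon_in_i\alpha$. This shift is $O(1/q_{k_{j+1}})$ modulo $1$, and is zero for $j=J$. By \eqref{shift}, removing all the shifts costs $O(\LL^22^{-\kappa/2})$ in $L^1$. Up to this error, the last integral in \eqref{cube} equals $\int\chi_1\cdots\chi_J$, where $\chi_j=|1+\Psi_{n_j}|/2$.

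We next show that the $\chi_j$ are nearly independent. Let $j\ge2$, $P=\chi_1\cdots\chi_{j-1}$ and $I=q_{k_j-\kappa/2}$. For $0\le i\le3I$, the cocycle identity and \eqref{shift} give
\[ \|F_{n_j}(\cdot+i\alpha)-F_{n_j}\|_1=\|F_i(\cdot+n_j\alpha)-F_i\|_1\ll\LL I/q_{k_j}\ll\LL2^{-\kappa/4}. \]
Hence for every $\mathbf i\in\{0,\ldots,I-1\}^3$,
\[ \int P\chi_j=\int P(\mathbf z+\mathbf i\alpha)\chi_j(\mathbf z)\dd\mathbf z+O(\LL2^{-\kappa/4}). \]
The points $i\alpha$, $0\le i<I$, lie within $1/I$ of distinct multiples of $1/I$. By \eqref{shift}, shifts of size $O(1/I)$ change $P$ by $O(\LL n_{j-1}/I)=O(\LL2^{-\kappa/4})$ in $L^1$. The average of $P(\cdot+\mathbf i\alpha)$ over $\mathbf i$ is therefore within $O(\LL2^{-\kappa/4})$ of the constant $\int P$ in $L^1$. We conclude that $\int P\chi_j=\int P\int\chi_j+O(\LL2^{-\kappa/4})$.

Finally, $(\int\chi_j)^2\le\int\chi_j^2\le(1+\omega(n_j)^2)/2$. Altogether,
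\[ \frac1X\sum_{L\le X}\omega(L)^4\ll\exp\Big(-\frac14\sum_{j=1}^J\big(1-\omega(n_j)^2\big)\Big)+\LL^22^{-\kappa/4}+x^{-1/12}. \]
The last two terms are $O_A(\LL^{-A})$. It remains to choose the $n_j$ so that the sum in the exponent is $\gg K^\varepsilon$.

In cases (b) and (c) take $J\gg K'/\kappa$ and $b_j=1$, and apply Lemma \ref{local}. In case (a), condition \eqref{regular} provides $\gg K'$ indices $k\le K'$ with $a_{k+1}\gg(K')^d$. Select $J\gg K'/\kappa$ of them, and let $b_j=\max\{1,\lfloor\min\{a_{k_j+1}/20,1/|t|\}\rfloor\}$. By Lemma \ref{local}, the sum is
\[ \gg\frac{K'}{\kappa}\min\{1,t^2(K')^{2d}\}\gg\frac{K^{2\varepsilon}}{(\log K)^{O(1)}} . \qedhere \]
\end{proof}

\subsection{Smoothing}

Let $\Delta=\LL^B$, where $B$ is a large constant. For the rest of this section the exponents in $\LL^{O(1)}$ do not depend on $B$, and $\tau$ is the divisor function. The sequence $\xi(n)=\e(n\theta)F_n(y)$ satisfies
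\begin{equation}\label{diff}
\xi(k+L)\overline{\xi(k)}=\e(L\theta)F_L(y+k\alpha).
\end{equation}
Let $x^{1/3}\le X=2MR\le x/\Delta$. Lemma \ref{average} and the Cauchy--Schwarz inequality give, for every $A$,
\begin{equation}\label{products}
\sum_{m\le2M}\sum_{\rho\le R}\omega(m\rho)\le\sum_{L\le X}\tau(L)\omega(L)\ll_AX\LL^{-A}.
\end{equation}
Let $F_L^*$ be the Fej\'er mean of $F_L$ of order $H_X=\lceil X\Delta^2\rceil$. Then
\begin{equation}\label{smooth}
\sum_{mn\le2x}\max_{L\le X}\big|(F_L-F_L^*)(y+mn\alpha)\big|\ll x\LL^{O(1)}\Delta^{-1/2}.
\end{equation}
To see this, call $k\le2x$ bad if $y+(k+j)\alpha$ is within $1/(X\Delta)$ of a singularity of $\psi$ for some $1\le j\le X$. By \eqref{dioph} there are $\ll X(1+x\LL^d/(X\Delta))\ll x\LL^d/\Delta$ bad $k$. Their contribution is acceptable by the Cauchy--Schwarz inequality, since $\sum_{k\le2x}\tau(k)^2\ll x\LL^3$.

Suppose that $k$ is not bad, and let $w=y+k\alpha$. The derivative of $\psi$ is at most a constant times the reciprocal distance to the singularities. Using \eqref{dioph} again, we get $|S_L(\psi,\cdot)'|\ll X\Delta+X\LL^{d+1}\ll X\Delta$ within $1/(2X\Delta)$ of $w$. Hence $|F_L(w+v)-F_L(w)|\ll\min\{1,|v|X\Delta\}$ for all $v$. Integration against the Fej\'er kernel gives $|F_L(w)-F_L^*(w)|\ll(\log\Delta)/\Delta$, and \eqref{smooth} follows.

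We also recall van der Corput's inequality: if $z_n$ is supported on $[1,N]$ and $R\le N$ is a positive integer, then
\begin{equation}\label{vdc}
\Big|\sum_nz_n\Big|^2\le\frac{N+R}R\sum_{|\rho|<R}\Big(1-\frac{|\rho|}R\Big)\sum_nz_{n+\rho}\overline{z_n}.
\end{equation}

\subsection{Sums of type I}

\begin{lem}\label{typeI} Let $1/2\le M\le x^{1/2}\Delta^{15}$ and $N=x/M$. For arbitrary $N_m\le N$,
\[ \sum_{M<m\le2M}\Big|\sum_{n\le N_m}\xi(mn)\Big|\ll x\LL^{O(1)}\Delta^{-1/4}. \]
\end{lem}

\begin{proof} Take $R=\lceil\max\{\Delta,x^{1/3}/M\}\rceil$ and $X=2MR$. Then $H_X\ll x^{1/2}\Delta^{18}\le N\Delta^{33}$. Let $Z=N\Delta^{40}$. Call $m\in(M,2M]$ exceptional if $\|hm\alpha\|\le1/Z$ for some $0<h\le2H_X$. We first show that there are $\ll M\LL^{O(1)}\Delta^{-6}$ exceptional $m$.

If $M<x^{1/3}$, then $hm\ll x^{2/3}\Delta^3$ and $Z\ge x^{2/3}\Delta^{40}$, so there are none by \eqref{dioph}. Otherwise put $Y=M\Delta^{-6}\ge x^{1/4}$. As $hm\le YZ\le x^2$, the number of exceptional $m$ is at most
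\begin{equation}\label{divisor}
\sum_{l\le YZ,\ \|l\alpha\|\le1/Z}\tau(l).
\end{equation}
By Landreau's inequality \cite{LA} there is an absolute constant $C$ with $\tau(l)\le C\sum\tau(\delta)^C$, where the sum runs over the divisors $\delta\le l^{1/20}$ of $l$.

Fix $\delta\le x^{1/10}$ and let $N'=YZ/\delta$. Choose a reduced fraction $a/q$ with $q\le N'$ and $|\delta\alpha-a/q|\le1/(qN')$. By \eqref{dioph}, $q\gg N'/(\delta\LL^d)$, and so $q\ge Z$. If $l=\delta l'$ occurs in \eqref{divisor}, then $\|l'a/q\|\le2/Z$. This leaves $O(q/Z)$ residues for $l'$ modulo $q$, and hence $O(N'/Z)=O(Y/\delta)$ values of $l'$. Summing over $\delta$ shows that \eqref{divisor} is $\ll Y\LL^{O(1)}$, as claimed.

For any other $m$, the points $hm\alpha$, $|h|<H_X$, are $1/Z$-separated. Therefore, for every $N''\le N$,
\[ \Big|\sum_{n\le N''}F_{m\rho}^*(y+mn\alpha)\Big|\le\omega(m\rho)\sum_{|h|<H_X}\min\Big\{N,\frac1{\|hm\alpha\|}\Big\}\ll\omega(m\rho)Z\LL . \]
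By \eqref{vdc} and \eqref{diff},
\[ \sum_m\Big|\sum_{n\le N_m}\xi(mn)\Big|^2\ll\frac{MN^2}R+\frac NR\sum_{1\le\rho<R}\sum_m\Big|\sum_{n\le N_m-\rho}F_{m\rho}(y+mn\alpha)\Big| . \]
Replace $F$ by $F^*$ using \eqref{smooth}, estimate the exceptional $m$ trivially, and apply \eqref{products} to the others. The right-hand side is then
\[ \ll MN^2\big(\LL^{O(1)}\Delta^{-1/2}+\Delta^{40}\LL^{1-A}\big). \]
We take $A$ large in terms of $B$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sums of type II}

In the next lemma it matters that the shorter variable is prime.

\begin{lem}\label{typeII} Let $\Delta^{10}\le M\le x^{1/2}\Delta^{-5}$ and $N=x/M$. If $|u_m|\le1$ and $|v_n|\le\tau(n)$, then
\[ \mathcal B:=\sum_{\substack{M<m\le2M\\ m\text{ prime}}}\sum_{n\le N}u_mv_n\xi(mn)\ll x\LL^{O(1)}\Delta^{-1/8}. \]
\end{lem}

\begin{proof} Below, $m$ always runs over the primes in $(M,2M]$. Take $R=\lfloor N/(M\Delta^3)\rfloor\gg\Delta^7$ and $X=2MR$. Apply the Cauchy--Schwarz inequality in $m$, then \eqref{vdc} and \eqref{diff}, and then the Cauchy--Schwarz inequality in $n$. Since $\sum_{n\le N}\tau(n)^4\ll N\LL^{15}$, we get
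\[ |\mathcal B|^2\ll\frac{x^2\LL^3}R+\frac{MN^{3/2}\LL^8}R\sum_{1\le\rho<R}Y_\rho^{1/2},\qquad Y_\rho=\sum_{n\le N}\Big|\sum_m\e(m\rho\theta)F_{m\rho}(y+mn\alpha)\Big|^2 . \]
It suffices to show that the average of $Y_\rho$ is $\ll NM^2\LL^{O(1)}\Delta^{-1/2}$.

Split $F_{m\rho}$ into $F_{m\rho}-F_{m\rho}^*$, the constant term of $F_{m\rho}^*$, and the rest. The first part contributes $\ll Mx\LL^{O(1)}\Delta^{-1/2}$ by \eqref{smooth}. The second contributes $\ll NM\sum_m\omega(m\rho)$, whose average over $\rho$ is $\ll NM^2\LL^{-A}$ by \eqref{products}. The third contributes $\sum_{n\le N}|\Phi(n\alpha)|^2$, where
\[ \Phi(w)=\sum_m\sum_{0<|h|<H_X}\gamma_{m,h}\e(hmw),\qquad|\gamma_{m,h}|\le|\widehat{F_{m\rho}}(h)| . \]
The degree of $\Phi$ is at most $2MH_X\ll MN/\Delta$. Each of its frequencies has $O(\LL)$ prime factors, and so is of the form $hm$ in $O(\LL)$ ways. Hence $\|\Phi\|_2^2\ll\LL\sum_{m,h}|\gamma_{m,h}|^2\ll\LL M$. By \eqref{sieve} and \eqref{dioph},
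\[ \sum_{n\le N}|\Phi(n\alpha)|^2\ll\Big(\frac{MN}\Delta+N\LL^d\Big)\LL M\ll\frac{NM^2\LL^{d+1}}\Delta . \qedhere \]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{minorprop}] The second estimate is Lemma \ref{typeI} with $M=1/2$ and $B$ large.

For the first, let $U=x^{1/2}\Delta^5$ and $V=\Delta^{10}$. With $\Lambda$ and $\boldsymbol\mu$ denoting the von Mangoldt and M\"obius functions, Vaughan's identity \cite[Proposition 13.4]{IK} states that for $n>V$,
\[ \Lambda(n)=\sum_{\substack{b\mid n\\ b\le U}}\boldsymbol\mu(b)\log\frac nb-\sum_{\substack{bc\mid n\\ b\le U,\ c\le V}}\boldsymbol\mu(b)\Lambda(c)+\sum_{\substack{bc\mid n\\ b>U,\ c>V}}\boldsymbol\mu(b)\Lambda(c). \]
Multiply by $\xi(n)$ and sum over $n\le x'$, where $x'\le x$. The terms $n\le V$ are negligible.

The first two sums are of type I, with moduli at most $UV=x^{1/2}\Delta^{15}$ and coefficients $O(\LL)$. After partial summation and a dyadic decomposition they are covered by Lemma \ref{typeI}.

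In the third sum $\Delta^{10}<c<x^{1/2}\Delta^{-5}$, and the coefficient of $n'=n/c$ is at most $\tau(n')$ in modulus. Proper prime powers $c$ contribute $\ll x\LL^{O(1)}V^{-1/2}$. For prime $c$ we decompose dyadically and remove the condition $cn'\le x'$ at the cost of a factor $O(\LL)$, see \cite[Lemma 13.11]{IK}. Lemma \ref{typeII} then applies.

We obtain $\sum_{n\le x'}\Lambda(n)\xi(n)\ll x\LL^{O(1)}\Delta^{-1/8}$, uniformly in $x'\le x$. Since $B$ is arbitrary, partial summation finishes the proof.
\end{proof}

\section{Distribution of Sudler products}\label{sudlersection}

\begin{proof}[Proof of Theorems \ref{sudler} and \ref{euler}] Assume \eqref{regular}, and let $f=\log|2\sin(\pi\,\cdot)|$, so that $\widehat f(m)=-1/(2|m|)$. Then $\sigma_x^2\asymp K^{2d+1}$. The upper bound follows from \eqref{level}, and the lower bound from the terms $m=q_k$.

We may thus apply Proposition \ref{centralprop} with $\eta=1/3$ and $T=K^{1/75}$, in case (P) or (I). By \eqref{even} and \eqref{centre}, $A_x(f,0)=\frac12\log x+O(\sigma_x/T^3)$. Hence $Y=\log P_{n_1}(\alpha)-\frac12\log x$ satisfies
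\[ \EE\,\e(tY)=e^{-2\pi^2\sigma_x^2t^2}+O(T^{-2})\qquad(|t|\le T/\sigma_x). \]
For $T/\sigma_x\le|t|\le t_0$, Proposition \ref{minorprop} in case (a) with $\varepsilon=1/100$ gives $\EE\,\e(tY)\ll_A\LL^{-A}$.

Let $\phi$ be continuous and integrable on $\mathbb{R}$, with $\widehat\phi$ supported in $[-t_0,t_0]$. Fourier inversion gives, uniformly in $u$,
\[ \EE\,\phi(Y-u)=\int\widehat\phi(t)\e(-tu)\,\EE\,\e(tY)\dd t=\frac{\widehat\phi(0)}{\sqrt{2\pi}\,\sigma_x}e^{-u^2/(2\sigma_x^2)}+o\Big(\frac1{\sigma_x}\Big). \]
The indicator of $[0,\ell]$ has a majorant and a minorant of this kind with integrals $\ell\pm1/t_0$, namely the Beurling--Selberg functions \cite{VA}. Letting $t_0\to\infty$ after $x\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{benford}] Apply Proposition \ref{minorprop} in case (b) with $\theta=0$ and $t=h/\log b$, where $h$ is a nonzero integer, and use Weyl's criterion.
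\end{proof}

\section{Distribution of Birkhoff sums}\label{birkhoffsection}

In this section $\alpha$ is badly approximable, so $d=0$ and $K\asymp\LL$.

\begin{proof}[Proof of Theorem \ref{bv}] Proposition \ref{centralprop} in case (P), with $h=0$ and a smaller $\eta$, shows that the characteristic functions converge to that of the standard Gaussian.
\end{proof}

\subsection{Step functions}

\begin{lem}\label{variance} If $\varphi$ is admissible, then all eigenvalues of $\Sigma_x$ are $\asymp\LL$.
\end{lem}

\begin{proof} Let $f=\langle\mathbf v,\varphi-\bar\varphi\rangle$ with a unit vector $\mathbf v$. By \eqref{level}, $\sigma_x(f)^2\ll\LL$.

For the lower bound, note that some jump of $f$ has size $\gg1$. The computation \eqref{jump} then shows that $\|S_n(f,\cdot)\|_2\gg1$ for all $n$. The $m$th Fourier coefficient of $S_{q_k}(f,\cdot)$ is $c_m(f)(\e(mq_k\alpha)-1)$. It is
\[ \ll\frac1{q_k\|m\alpha\|}\qquad\text{and also}\qquad\ll\frac1{|m|}\min\Big\{q_k,\frac1{\|m\alpha\|}\Big\} . \]
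By the first bound, the frequencies $|m|<q_k/C$ contribute $O(C^{-2})$ to the squared norm. By the second, applied to runs of $q_k$ consecutive integers, the frequencies $|m|>Cq_k$ contribute $O(C^{-1})$. For a large constant $C$ we therefore have
\[ \sum_{q_k/C\le|m|\le Cq_k}|c_m(f)|^2\gg1 . \]
Each $m$ lies in $O(1)$ of these ranges. Summing over $k\le K-O(1)$ gives $\sigma_x(f)^2\gg\LL$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{step} and \ref{three}] We show that in each of the cases (I), (P), (T) and for each fixed $h\in\ZZ$,
\begin{equation}\label{llt}
\EE\Big(\e(hw_1)\prod_{j=1}^s\mathbf 1_{D_{n_j}(y)=k_j}\Big)=\mathbf 1_{h=0}\prod_{j=1}^s\mathfrak g_x\big(k_j-A_x(y)\big)+O\big(\LL^{-rs/2-1/60}\big).
\end{equation}
The left-hand side is the integral over $\mathbf t=(t_1,\ldots,t_s)\in[-1/2,1/2]^{rs}$ of
\begin{equation}\label{integrand}
\EE\,\e\Big(hw_1+\sum_j\langle t_j,D_{n_j}(y)-k_j\rangle\Big).
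\end{equation}
Note that $D_n(y)=S_n(\varphi-\bar\varphi,y)+\{n\bar\varphi\}$, where the last term is bounded and periodic in $n$. Let $\varepsilon=1/(100rs)$.

Suppose first that $0<|\mathbf t|\le K^{\varepsilon-1/2}$. Apply Proposition \ref{centralprop} to $f_j=\langle t_j/|\mathbf t|,\varphi-\bar\varphi\rangle$ with $\eta=1/3$, which is allowed by Lemma \ref{variance}. It shows that \eqref{integrand} equals
\[ \mathbf 1_{h=0}\prod_j\e\big(\langle t_j,A_x(y)-k_j\rangle\big)e^{-2\pi^2\langle\Sigma_xt_j,t_j\rangle}+O(K^{-2/75}). \]
The error integrates to $O(K^{-rs/2+1/100-2/75})=O(\LL^{-rs/2-1/60})$. The main term integrates to the main term of \eqref{llt}, up to a negligible Gaussian tail.

In the remaining range some $j$ satisfies $|t_j|\ge K^{\varepsilon/2-1/2}$. The periodic factor $\e(\langle t_j,\{n\bar\varphi\}\rangle)$ is a combination of $O(1)$ characters $\e(n\theta')$ with bounded coefficients. Proposition \ref{minorprop} in case (c) thus gives
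\[ \sup_\theta\Big|\sum_{p\le x}\e\big(p\theta+\langle t_j,D_p(y)\rangle\big)\Big|\ll_Ax\LL^{-A}, \]
and likewise for the sum over all integers. In cases (I) and (P), it follows at once that \eqref{integrand} is $O_A(\LL^{-A})$ for every $A$. In case (T), write the sum over triples as the integral over $\theta$ of a product of three exponential sums. Use the last bound for the $j$th sum and Parseval's identity for the other two, as in Lemma \ref{transfer}. The conclusion is the same, and \eqref{llt} is proved.

It remains to treat the walk $W_n$. Let $\varphi$ be the indicator of $[-1/4,1/4]$, which is admissible. Then $W_p=2D_p(0)-1$ for odd $p$, and $\widehat\varphi(m)=\sin(\pi m/2)/(\pi m)$. As $\varphi$ is even, \eqref{even} shows that $2G_{\varphi-\bar\varphi}(0)$ is a Fej\'er mean of the bounded function $\varphi-\bar\varphi$. Hence $A_x(0)=o(\LL^{1/2})$ by \eqref{centre}. Formula \eqref{walk} and the last claim of Theorem \ref{three} follow.
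\end{proof}

\subsection{Cylinder flows}

\begin{proof}[Proof of Theorem \ref{hopf}] We first show that for a.e.\ $y$,
\begin{equation}\label{drift}
|A_x(y)|\ll_y\LL^{1/2}(\log\LL)^{1/3}.
\end{equation}
By \eqref{centre}, it suffices to prove this bound for $G_f(y)$, where $f$ is a coordinate of $\varphi$. Let
\[ G^{[i]}(y)=\sum_{0<|m|\le\exp(2^i)}c_m(f)\e(my). \]
The separation of the points $m\alpha$ gives $\sum_{M\le|m|<2M}|c_m(f)|^{4/3}\ll1$. By the Hausdorff--Young inequality, every dyadic block of $G^{[i]}$ has $L^4$ norm $O(1)$. The Littlewood--Paley inequality \cite[Chapter XV]{ZY} then yields $\|G^{[i]}\|_4\ll2^{i/2}$.

Whenever $\log H\le2^i$, the polynomial $G_f$ is a Fej\'er mean of $G^{[i]}$. It is therefore dominated by a constant times the Hardy--Littlewood maximal function of $G^{[i]}$. That maximal function exceeds $2^{i/2}i^{1/3}$ on a set of measure $O(i^{-4/3})$. The Borel--Cantelli lemma gives \eqref{drift}.

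Fix $y$ satisfying \eqref{drift}, and let $\mathfrak a_x=\mathfrak g_x(-A_x(y))$. By Lemma \ref{variance}, $\mathfrak a_x\ge\LL^{-r/2-o(1)}$, and $\mathfrak g_x(k-A_x(y))\sim\mathfrak a_x$ for each fixed $k$. Let $z=(y,k_0)$, so that $\mathcal T^nz=(y+n\alpha,k_0+D_n(y))$. Formula \eqref{llt} and Weyl's criterion, applied on each circle $\TT\times\{k\}$, now show that
\[ \frac1{\mathfrak a_x\pi(x)}\sum_{p\le x}F(\mathcal T^pz)\to\int F\qquad\text{and}\qquad\frac1{\mathfrak a_xx}\sum_{n\le x}F(\mathcal T^nz)\to\int F \]
for every continuous $F$ of compact support. Both claims follow, since $\pi(x)\sim x/\log x$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{ADDS} A. Avila, D. Dolgopyat, E. Duryev and O. Sarig: \emph{The visits to zero of a random walk driven by an irrational rotation.} Israel J. Math. 207 (2015), 653--717.
\bibitem{BK} N. L. Bassily and I. K\'atai: \emph{Distribution of the values of $q$-additive functions on polynomial sequences.} Acta Math. Hungar. 68 (1995), 353--361.
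\bibitem{BE} J. Beck: \emph{Probabilistic Diophantine Approximation.} Springer, 2014.
\bibitem{BO} B. Borda: \emph{On the distribution of Sudler products and Birkhoff sums for the irrational rotation.} arXiv:2104.06716.
\bibitem{BOU} J. Bourgain: \emph{On the correlation of the Moebius function with rank-one systems.} J. Anal. Math. 120 (2013), 105--130.
\bibitem{BU} M. Bromberg and C. Ulcigrai: \emph{A temporal central limit theorem for real-valued cocycles over rotations.} arXiv:1705.06484.
\bibitem{DA} H. Davenport: \emph{Multiplicative Number Theory.} Third edition, Springer, 2000.
\bibitem{DS} D. Dolgopyat and O. Sarig: \emph{Generic points on the staircase and irregularities in uniform distribution.} arXiv:2609.33590.
\bibitem{DMR} M. Drmota, C. Mauduit and J. Rivat: \emph{Primes with an average sum of digits.} Compos. Math. 145 (2009), 271--292.
\bibitem{DMS} M. Drmota, C. M\"ullner and L. Spiegelhofer: \emph{Primes as sums of Fibonacci numbers.} Mem. Amer. Math. Soc.; arXiv:2109.04068.
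\bibitem{IK} H. Iwaniec and E. Kowalski: \emph{Analytic Number Theory.} American Mathematical Society, 2004.
\bibitem{KLR} A. Kanigowski, M. Lema\'nczyk and M. Radziwi{\l}{\l}: \emph{Prime number theorem for analytic skew products.} arXiv:2004.01125.
\bibitem{LA} B. Landreau: \emph{A new proof of a theorem of van der Corput.} Bull. London Math. Soc. 21 (1989), 366--368.
\bibitem{MR} C. Mauduit and J. Rivat: \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers.} Ann. of Math. 171 (2010), 1591--1646.
\bibitem{SP} L. Spiegelhofer: \emph{The level of distribution of the Thue--Morse sequence.} Compos. Math. 156 (2020), 2560--2587.
\bibitem{VA} J. D. Vaaler: \emph{Some extremal functions in Fourier analysis.} Bull. Amer. Math. Soc. 12 (1985), 183--216.
\bibitem{ZY} A. Zygmund: \emph{Trigonometric Series.} Third edition, Cambridge University Press, 2002.
\end{thebibliography}

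\end{document}
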